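# On mapping cones, Massey products and blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Rudyak and Tralle that a blow-up inherits essential Massey triple products from its center. The vanishing of a triple product is expressed by two linear equations in the cohomology of a mapping cone, and the theorem follows by comparing coefficients in these equations. One argument covers every coefficient ring and every cochain functor.

## Introduction

In this paper we simplify the proof of the main result of Rudyak and Tralle [RT, Theorems 4.9 and 4.10]. Let $\widetilde X$ be a blow-up of a closed manifold $X$ along a submanifold $M$ of codimension $2k+2$. Suppose that $M$ has a Massey triple product which is *essential*, i.e. is defined and does not contain zero. The result says that $\widetilde X$ has such a product too if $k\ge 3$, and that $k\ge 2$ suffices if one of the three classes extends to $X$. This is Theorem 4.2 below. It generalizes the construction of simply connected non-formal symplectic manifolds by Babenko and Taimanov [BT1]; see [BT2] for matrix products over $\mathbb R$.

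The proof in [RT] finds a value of a new Massey product and shows that it lies outside the indeterminacy. It needs the description of triple products as cosets, a lemma on ideals, and rules for moving a factor into each of the three entries. These rules are obtained separately for commutative cochains and for singular cochains, in the latter case from a theorem of Kraines. The shortest proof known to us, due to Cavalcanti [C, Theorem 3.1], also compares a value with the indeterminacy. It treats symplectic blow-ups with real coefficients and $k\ge3$, and it rests on a prior computation of the ring $H^*(\widetilde X)$.

Our proof computes no value, no indeterminacy and no cohomology ring of a blow-up. The condition $0\in\langle\alpha,\beta,\gamma\rangle$ means that the equations
$$\pi\theta=\beta,\qquad \theta\gamma=0$$
have a solution $\theta$ in the cohomology of the cone of multiplication by $\alpha$. A solution over the exceptional divisor is a polynomial in the Euler class, and one of its coefficients is a solution over $M$. The only tools are the Thom class, the Leray–Hirsch Theorem and the Five Lemma.

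Several ingredients are borrowed. Lifting classes by means of the Thom class and then restricting them to the exceptional divisor is the idea of [RT]. The connection of triple products with Gysin sequences and mapping cones is classical, see [Ma] and [BD, §3]. Milivojević, Stelzig and Zoller [MSZ, §4], discussing a theorem of Taylor [T], push a vanishing defining system down along a module retraction of commutative cochain algebras. What we add is the application of the Leray–Hirsch Theorem to the cone itself. This requires neither a retraction nor commutativity on the cochain level, and it absorbs the Euler class factors.

We work over an arbitrary commutative ring $R$ with unit. A DGA is an associative differential graded $R$-algebra whose cohomology is graded commutative. All elements are homogeneous, and $\bar a=(-1)^{|a|}a$. Massey products of a space $Y$ are taken in $\Phi(Y)$, where $\Phi$ is any contravariant DGA-valued functor, defined on the spaces and maps in question, such that $H\circ\Phi$ is the singular cohomology algebra $H^*(-;R)$.

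## 1. Massey products and mapping cones

**1.1. Definition.** Let $A$ be a DGA. A *defining system* for $\alpha,\beta,\gamma\in H(A)$ consists of cocycles $a,b,c$ representing these classes and of elements $s,t$ with
$$ds=ab,\qquad dt=bc .$$
Its *value* is the class $[sc-\bar at]$. The Massey product $\langle\alpha,\beta,\gamma\rangle$ is the set of all values. It is non-empty exactly when $\alpha\beta=0=\beta\gamma$. A non-empty product without zero is called *essential*.

Multiplying $s$ and $t$ by $(-1)^{|a|}$ and $(-1)^{|b|}$ gives the convention of [RT], whose values differ from ours by a common sign. Clearly, a morphism of DGAs takes a defining system of value zero to a defining system of value zero.

Given a cocycle $a\in A$, we adjoin a module generator $e$ of degree $|a|-1$ with $de=a$. This gives the right differential $A$-module
$$A_a=A\oplus eA,\qquad d(s+eb)=ds+ab+\bar e\,db,$$
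the mapping cone of left multiplication by $a$. There is an exact sequence
$$0\longrightarrow A\longrightarrow A_a\overset{\pi}{\longrightarrow}A\longrightarrow0,\qquad \pi(s+eb)=b. \tag{1.2}$$
The map $\pi$ commutes with $d$ up to the sign $(-1)^{|e|}$. So it induces a homomorphism $\pi:H(A_a)\to H(A)$ of right $H(A)$-modules.

If $b$ is a cocycle, the Leibniz rule and the equality $de=a$ give
$$
\begin{aligned}
d(eb-s)&=ab-ds,\\
(eb-s)c-d(\bar et)&=e(bc-dt)-(sc-\bar at).
\end{aligned}
\tag{1.3}
$$

**1.4. Lemma.** *Let $\alpha=[a]$, and let $\beta,\gamma,\xi\in H(A)$.*

(i) *If some $\theta\in H(A_a)$ satisfies $\pi\theta=\beta$ and $\theta\gamma=0$, then $0\in\langle\alpha,\beta,\gamma\rangle$.*

(ii) *If $0\in\langle\alpha\xi,\beta,\gamma\rangle$, then some $\theta\in H(A_a)$ satisfies $\pi\theta=\xi\beta$ and $\theta\gamma=0$.*

*Proof.* (i) Represent $\theta$ by a cocycle $eb-s$. Then $db=0$, $[b]=\beta$ and $ds=ab$. Let $c$ represent $\gamma$. Since $\theta\gamma=0$, there are $t,r\in A$ with $(eb-s)c=d(\bar et+r)$. By (1.3), this means that $dt=bc$ and $sc-\bar at=-dr$. So $(a,b,c,s,t)$ is a defining system of value zero.

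(ii) Let $(a',b,c,s,t)$ be a defining system of value zero. Write $a'=ax+dg$, where $x$ represents $\xi$, and put $e'=ex+g\in A_a$. Then $de'=a'$, so (1.3) holds with $e',a'$ in place of $e,a$. It shows that $e'b-s$ is a cocycle and that $(e'b-s)c$ is a coboundary. Since $\pi(e'b-s)=xb$, we can take $\theta=[e'b-s]$. ∎

## 2. Projective bundles

Let $p:E\to M$ be the projectivization of a complex vector bundle of rank $k+1$, and let $\chi\in H^2(E)$ be the Euler class of the tautological line bundle. The classes $1,\chi,\dots,\chi^k$ restrict to a basis of the cohomology of each fiber $\mathbb CP^k$. By the Leray–Hirsch Theorem [H, Theorem 4D.1], they form a basis of $H^*(E)$ over $H^*(M)$. So the following proposition applies to $f=\Phi(p)$.

**2.1. Proposition.** *Let $f:A\to B$ be a morphism of DGAs, and let $\chi\in H^2(B)$ be such that $1,\chi,\dots,\chi^k$ is a basis of the $H(A)$-module $H(B)$. Let $\alpha,\beta,\gamma\in H(A)$, and let $l,m,n\ge0$ satisfy $l+m+n\le k$. If*
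$$0\in\langle f(\alpha)\chi^l,\ f(\beta)\chi^m,\ f(\gamma)\chi^n\rangle,$$
*then $0\in\langle\alpha,\beta,\gamma\rangle$.*

*Proof.* Let $a$ represent $\alpha$ and let $z$ represent $\chi$. Extend $f$ to $A_a\to B_{f(a)}$ by $e\mapsto e$. The chain map
$$(A_a)^{\oplus(k+1)}\longrightarrow B_{f(a)},\qquad (y_0,\dots,y_k)\longmapsto\sum_j f(y_j)z^j,$$
with the $j$-th summand shifted by $2j$, is compatible with the sequences (1.2). On both outer terms it induces isomorphisms in cohomology, by hypothesis. By the Five Lemma it induces one on the middle term. Hence every class in $H(B_{f(a)})$ has the form $\sum_{j=0}^k f(\theta_j)\chi^j$ with $\theta_j\in H(A_a)$.

The class $\chi$ is central in $H(B)$. By 1.4(ii) with $\xi=\chi^l$, there is $\theta\in H(B_{f(a)})$ with
$$\pi\theta=f(\beta)\chi^{l+m},\qquad \theta\chi^nf(\gamma)=0 .$$
Put $h=l+m+n$ and expand $\theta\chi^n=\sum_{j=0}^k f(\theta_j)\chi^j$. Then
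$$\sum_{j=0}^k f(\pi\theta_j)\chi^j=f(\beta)\chi^h,\qquad \sum_{j=0}^k f(\theta_j\gamma)\chi^j=0 .$$
By the isomorphisms above, such expansions are unique in $H(B)$ and in $H(B_{f(a)})$. Since $h\le k$, we can compare the coefficients of $\chi^h$. We get $\pi\theta_h=\beta$ and $\theta_h\gamma=0$, and 1.4(i) applies. ∎

The case $k=0$ is the familiar fact that quasi-isomorphisms preserve essential triple products.

## 3. Thom classes

Let $\iota:D\to Y$ be a smooth embedding of closed manifolds whose normal bundle is oriented, has rank 2 and has Euler class $\chi$. We recall the Gysin homomorphism $\iota_!:H^*(D)\to H^{*+2}(Y)$.

Let $\rho:N\to D$ be a closed tubular neighborhood, and let $U\in H^2(N,\partial N)$ be the Thom class. Then $\iota_!y$ is the image of $U\rho^*y$ under
$$H^*(N,\partial N)\cong H^*(Y,Y\setminus\operatorname{Int}N)\longrightarrow H^*(Y).$$
For $y\in H^*(D)$ and $w\in H^*(Y)$ we have
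$$\iota^*\iota_!y=\chi y,\qquad (\iota_!y)\,w=\iota_!(y\,\iota^*w). \tag{3.1}$$
The first formula holds because $U$ restricts to $\chi$ on $D$. The second holds because both displayed maps are $H^*(Y)$-linear and $w|_N=\rho^*\iota^*w$.

## 4. The blow-up theorem

**4.1. Definition.** Let $i:M\to X$ be a smooth embedding of closed connected manifolds, of codimension $2k+2$. By a *blow-up along $i$* we mean a commutative square of closed manifolds
$$
\begin{array}{ccc}
\widetilde M&\overset{\iota}{\longrightarrow}&\widetilde X\\
{\scriptstyle p}\big\downarrow&&\big\downarrow{\scriptstyle q}\\
M&\overset{i}{\longrightarrow}&X
\end{array}
$$
with two properties:

(i) $p$ is the projectivization of a complex vector bundle of rank $k+1$;

(ii) $\iota$ is a smooth embedding whose normal bundle is isomorphic, as a real bundle, to the tautological line bundle over $\widetilde M$.

Every blow-up in the sense of [RT, 4.4] has these properties, and so do complex and symplectic blow-ups. We orient the normal bundle by the isomorphism in (ii). Thus the classes $\chi$ of Sections 2 and 3 coincide.

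**4.2. Theorem.** *Consider a blow-up as in 4.1, and let $\langle\alpha_1,\alpha_2,\alpha_3\rangle\subset H^*(M)$ be essential. Then $\widetilde X$ has an essential Massey triple product in each of the following cases:*

(i) *$k\ge3$;*

(ii) *$k\ge2$ and one of the classes $\alpha_j$ has the form $i^*w$ with $w\in H^*(X)$.*

*Proof.* Put $u_j=\iota_!p^*\alpha_j$ and $n_j=1$, except that in case (ii) we put $u_j=q^*w$ and $n_j=0$ for the one distinguished index. By (3.1) and the commutativity of the square,
$$\iota^*u_j=(p^*\alpha_j)\chi^{n_j},\qquad n_1+n_2+n_3\le k .$$
Two adjacent indices can be named $j,j'$ so that $n_j=1$. Then (3.1) gives
$$u_ju_{j'}=\iota_!\bigl(p^*(\alpha_j\alpha_{j'})\chi^{n_{j'}}\bigr)=0 .$$
Hence $\langle u_1,u_2,u_3\rangle$ is non-empty. If it contained zero, then so would $\langle\iota^*u_1,\iota^*u_2,\iota^*u_3\rangle$. By 2.1, so would $\langle\alpha_1,\alpha_2,\alpha_3\rangle$, contrary to the hypothesis. ∎

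**4.3. Remark.** Cases (i) and (ii) are Theorems 4.9 and 4.10 of [RT], where $\Phi$ is required to be commutative or to be the singular cochain functor. The same proof with $(n_1,n_2,n_3)=(0,1,0)$ shows that $k\ge1$ suffices if both $\alpha_1$ and $\alpha_3$ extend to $X$.

## 5. Application to the Kodaira–Thurston manifold

For completeness, we deduce the symplectic application [RT, Theorem 5.4]. The case $X=\mathbb CP^n$ is due to [BT1]. Here $R=\mathbb Q$ and $\Phi$ is Sullivan's functor of polynomial forms.

Let $K$ be the Kodaira–Thurston manifold, i.e. the product of the Heisenberg nilmanifold and a circle. There is a quasi-isomorphism $\Lambda\to\Phi(K)$, where
$$\Lambda=\Lambda(x_1,x_2,x_3,x_4),\qquad |x_j|=1,\qquad dx_1=dx_2=dx_4=0,\quad dx_3=x_1x_2,$$
see [BT1, §4]. The cocycles of degree 1 are spanned by $x_1,x_2,x_4$, and those of degree 2 by all monomials except $x_3x_4$. The coboundaries of degree at most 3 are spanned by $x_1x_2$ and $x_1x_2x_4$.

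**5.1. Corollary.** *Give $K$ any symplectic form, and let $i:K\to X$ be a symplectic embedding of codimension at least 6 into a closed symplectic manifold $(X,\omega)$. Then every blow-up $\widetilde X$ along $i$ has an essential rational Massey triple product and is not formal.*

*Proof.* We have $(i^*[\omega])^2\ne0$, and rational classes are dense in $H^2(X;\mathbb R)$. So there is $w\in H^2(X;\mathbb Q)$ with $(i^*w)^2\ne0$. Represent $i^*w$ by $y_1x_4+y_2x_3$, where $y_1,y_2$ are linear combinations of $x_1,x_2$. Its square is non-zero, so $y_1y_2=\mu x_1x_2$ with $\mu\ne0$. Taking $y_1/\mu,\ y_2,\ x_3,\ \mu x_4$ as new generators, we may assume that
$$i^*w=[x_1x_4+x_2x_3].$$

The defining systems for $[x_1],[x_2],i^*w$ in $\Lambda$ are
$$a=x_1,\quad b=x_2,\quad c=x_1x_4+x_2x_3+\lambda x_1x_2,\quad s=x_3+s_0,\quad t=-x_3x_4+t_0,$$
where $\lambda\in\mathbb Q$ and $s_0,t_0$ are cocycles. In $sc-\bar at=sc+x_1t$ the monomial $x_1x_3x_4$ always has coefficient $-2$, so no value is zero. Thus $\langle[x_1],[x_2],i^*w\rangle$ is essential in $\Lambda$, and hence in $\Phi(K)$. Now 4.2(ii) gives an essential product on $\widetilde X$.

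Essentiality passes in both directions along quasi-isomorphisms. In a DGA with zero differential every non-empty triple product contains zero, since we can take $s=t=0$. So $\widetilde X$ is not formal. ∎

**5.2. Remark.** In [RT, 5.3] the product $\langle[x_2],[x_2],[x_1x_4+x_2x_3]\rangle$ is used at this point. That product contains zero, as the choice $s=x_4$, $t=-x_3x_4$ shows. This is why our first entry is $[x_1]$. The statement of [RT, Theorem 5.4] is unaffected.
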